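\documentclass[11pt, oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PSL}{PSL(2,\mathbb{R})}

\begin{document}

\title{Two rotations and the left-orderability of cyclic branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of Hu's theorem that, for a $(p,q)$ two-bridge knot with $p\equiv 3 \bmod 4$, all but finitely many cyclic branched covers have left-orderable fundamental group. We send the two meridional generators to rotations of the hyperbolic plane and move their centers apart. The relation of the knot group holds at the moment when a certain point crosses a certain line. The Riley polynomial is not needed.
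\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
A \emph{left-ordering} of a group is a strict total order that is preserved by multiplication on the left, and a group that has one is \emph{left-orderable}. For the fundamental group of an irreducible rational homology $3$-sphere, the L-space conjecture \cite{bgw} predicts that this happens exactly when the manifold is not an L-space.

Write $X_K$ for the exterior of a knot $K\subset S^3$ and $X_K^{(n)}$ for the $n$-fold cyclic cover of $S^3$ branched along $K$. D\k{a}bkowski, Przytycki and Togha \cite{dpt} found two-bridge knots, including the figure-eight knot, for which $\pi_1(X_K^{(n)})$ is not left-orderable for any $n\geq 2$. They asked whether, for a two-bridge knot, left-orderability always fails when $b_1(X_K^{(n)})=0$. The answer is no: $\pi_1(X_K^{(n)})$ is now known to be left-orderable for all large $n$ in the following cases.
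\begin{itemize}
\item $K$ is a $(p,q)$ two-bridge knot with $p\equiv 3\bmod 4$ (Hu \cite{hu}).
\item More generally, $K$ is a two-bridge knot of nonzero signature (Gordon \cite{gor}).
\item More generally still, $K$ is a small knot with nonconstant signature function (Dunfield and Rasmussen \cite{dr}).
\end{itemize}

Hu and Gordon start from a real root of the parabolic Riley polynomial. They deform it by the implicit function theorem, using Riley's theorem that the roots are simple, and then conjugate the resulting complex representation into $SL(2,\mathbb{R})$. Dunfield and Rasmussen construct a Casson--Lin invariant for $SL(2,\mathbb{R})$.

The purpose of this note is to prove the first of these results, in full, by plane geometry.

\begin{theorem*}[Theorem \ref{thm:main}]
If $K$ is a $(p,q)$ two-bridge knot and $p\equiv 3 \bmod 4$, then $\pi_1(X_K^{(n)})$ is left-orderable for all but finitely many $n$.
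\end{theorem*}

Take two rotations of the hyperbolic plane through the angle $2\pi/n$, with centers $P$ and $Q$. They satisfy the relation $wx=yw$ of the knot group as soon as the second half of the word $w$ carries $P$ onto the perpendicular bisector of $PQ$. If the angle is small, this half-word hardly moves $P$. If the centers are far apart, each of its $(p-1)/2$ letters throws the point across the bisector. So when $(p-1)/2$ is odd, the point lands on the bisector for some intermediate distance.

\subsection{Plan of the paper}
{\bf Section 2} and {\bf Section 3} reduce the theorem to finding a representation into $\PSL$. The statements proved there are known from \cite[Theorem 6]{bgw} and \cite[Lemma 2.1, Theorem 3.1]{hu}. We include direct proofs, which need no presentation of the covering group and no cohomology. {\bf Section 4} constructs the representation and proves the theorem. It ends with a supplement, which shows that every $n>2p$ works and treats the knot $5_2$.

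The proof quotes only the standard presentation of a two-bridge knot group, the irreducibility of $X_K^{(n)}$, and the orderability criterion of Boyer, Rolfsen and Wiest. The earlier proofs use these as well. Here are the other ideas that we borrow.
\begin{itemize}
\item Riley \cite{ril1,ril2} used the symmetry of $w$ to reduce the relation to one equation. Lemma \ref{lem:mirror} is a geometric form of that reduction. Lemma \ref{lem:far} is an instance of Klein's ping-pong argument.
\item Meridians are treated as rotations by Burde \cite{bur} and Klassen \cite{kla} for $SU(2)$, and by Hilden, Lozano and Montesinos \cite{hlm} also for $SL(2,\mathbb{R})$. The Euclidean limit in the supplement comes from Frohman and Klassen \cite{fk}; see also \cite{dr}.
\item The closest arguments known to us are those of Tran \cite{tran} and Turner \cite{tur}. For double twist knots and one further family, they apply the intermediate value theorem to explicit Riley polynomials with the meridional trace fixed.
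\end{itemize}

\section{Homomorphisms from the groups of cyclic branched covers}

Let $\mu\in\pi_1(X_K)$ be a meridian and let $h:\pi_1(X_K)\to\mathbb{Z}$ be the abelianization, with $h(\mu)=1$. The $n$-fold cyclic cover of $X_K$ has fundamental group $N=h^{-1}(n\mathbb{Z})$. Attaching a solid torus to this cover so as to kill $\mu^n$ gives the branched cover. Hence
\[
\pi_1(X_K^{(n)})\cong N/\langle\!\langle \mu^n\rangle\!\rangle .
\]

\begin{lemma}\label{lem:twist}
Let $\rho:\pi_1(X_K)\to\Gamma$ be a homomorphism with non-abelian image such that $c=\rho(\mu)^n$ is central in $\Gamma$. Then there is a nontrivial homomorphism $\pi_1(X_K^{(n)})\to\Gamma$.
\end{lemma}

\begin{proof}
Since $c$ is central, $g\mapsto \rho(g)\,c^{-h(g)/n}$ is a homomorphism $N\to\Gamma$. It kills $\mu^n$, so it descends to $\pi_1(X_K^{(n)})$. It agrees with $\rho$ on $\ker h$, which is the commutator subgroup of $\pi_1(X_K)$, and $\rho$ is nontrivial there.
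\end{proof}

\section{A criterion for the left-orderability of $\pi_1(X_K^{(n)})$}

From now on $K$ is a $(p,q)$ two-bridge knot. Replacing $q$ by $q-p$ if necessary, we take $q$ odd. By \cite[Proposition 1]{ril1},
\begin{equation}\label{eq:pres}
\pi_1(X_K)=\langle x,y : wx=yw\rangle,\qquad
w=w(x,y)=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{p-2}}y^{\epsilon_{p-1}},
\end{equation}
where $x$ and $y$ are meridians and $\epsilon_i=(-1)^{\lfloor iq/p\rfloor}$. The sum $\lfloor iq/p\rfloor+\lfloor (p-i)q/p\rfloor=q-1$ is even, so
\begin{equation}\label{eq:sym}
\epsilon_{p-i}=\epsilon_i .
\end{equation}

\begin{theorem}\label{thm:crit}
Suppose that $A\neq B$ in $\PSL$ satisfy $A^n=1$ and $WAW^{-1}=B$, where $W=w(A,B)$. Then $\pi_1(X_K^{(n)})$ is left-orderable.
\end{theorem}

We use the following general fact.

\begin{theorem}[{\cite[Theorem 1.1]{brw}}]\label{thm:brw}
If the fundamental group of a compact, connected, orientable, irreducible $3$-manifold maps nontrivially to a left-orderable group, then it is itself left-orderable.
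\end{theorem}

It applies to $X_K^{(n)}$, because two-bridge knots are prime \cite{sch} and the cyclic branched covers of a prime knot are irreducible \cite{plo}.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The group $\PSL$ acts faithfully on the circle $\mathbb{R}/\mathbb{Z}$, preserving orientation. Let $\Gamma$ be the group of all lifts of its elements to $\mathbb{R}$. The kernel of $\Gamma\to\PSL$ consists of the integer translations and is central. Like any group of increasing homeomorphisms of $\mathbb{R}$, the group $\Gamma$ is left-orderable: enumerate $\mathbb{Q}$, and compare two maps at the first rational where they differ.

Choose lifts $\tilde A,\tilde W\in\Gamma$ of $A,W$. Then $\tilde B=\tilde W\tilde A\tilde W^{-1}$ is a lift of $B$. The element $w(\tilde A,\tilde B)$ is a lift of $W$, so it differs from $\tilde W$ by a central element and also conjugates $\tilde A$ to $\tilde B$. Thus $x\mapsto\tilde A$, $y\mapsto \tilde B$ defines a homomorphism $\pi_1(X_K)\to\Gamma$. Its image is non-abelian, since it contains the distinct conjugate elements $\tilde A$ and $\tilde B$. Finally, $\tilde A^n$ is a lift of the identity and so is central. Now apply Lemma \ref{lem:twist} and Theorem \ref{thm:brw}.
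\end{proof}

\section{Two-bridge knots with $p\equiv 3 \bmod 4$}

Assume that $p\equiv 3\bmod 4$, so that $k=(p-1)/2$ is odd. We regard $\PSL$ as the group of orientation-preserving isometries of the Poincar\'e disk $|z|<1$. Let $L$ be the vertical diameter, let $\sigma(z)=-\bar z$ be the reflection in $L$, and let $H_-$ and $H_+$ be the open half-disks to the left and right of $L$.

For $0<r<1$ and $\theta\in\mathbb{R}$, let $A$ and $B$ be the counterclockwise hyperbolic rotations through the angle $\theta$ about the points $P=-r$ and $Q=r$, respectively. The reflection $\sigma$ exchanges the two centers and reverses orientation, so
\begin{equation}\label{eq:conj}
\sigma A\sigma=B^{-1},\qquad \sigma B\sigma=A^{-1}.
\end{equation}
By (\ref{eq:sym}), the first and second halves of $W=w(A,B)=UV$ are
\[
U=A^{\epsilon_1}B^{\epsilon_2}\cdots A^{\epsilon_k},\qquad
V=B^{\epsilon_k}\cdots A^{\epsilon_2}B^{\epsilon_1}.
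\]
Define the continuous function
\[
f(r,\theta)=\operatorname{Re} V(P).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1]
\fill[black!12] (0,1) arc (0:-73.74:1.0417) arc (73.74:0:1.0417) arc (-90:90:1) -- cycle;
\draw[thick] (0,0) circle (1);
\draw[thick] (0,-1) -- (0,1);
\draw[dashed] (0,1) arc (0:-73.74:1.0417);
\draw[dashed] (0,-1) arc (0:73.74:1.0417);
\fill (-0.75,0) circle (0.022) node[above] {$P$};
\fill (0.75,0) circle (0.022) node[above] {$Q$};
\node[right] at (0,0) {$L$};
\node at (-0.5,-0.58) {$H_-$};
\node at (0.5,-0.58) {$H_+$};
\end{tikzpicture}
\caption{\small The shaded sector $S$ has vertex $P$ and contains $H_+\cup L$. Its angle is small when $P$ is far from $L$.}
\label{fig:sector}
\end{figure}

\begin{lemma}\label{lem:mirror}
If $f(r,\theta)=0$, then $WAW^{-1}=B$.
\end{lemma}

\begin{proof}
By (\ref{eq:conj}) we have $U=\sigma V^{-1}\sigma$. By hypothesis $V(P)$ lies on $L$, so it is fixed by $\sigma$. Therefore
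\[
W(P)=\sigma V^{-1}\sigma V(P)=\sigma V^{-1}V(P)=\sigma(P)=Q.
\]
As $W$ preserves orientation, $WAW^{-1}$ is the counterclockwise rotation through $\theta$ about $Q$, which is $B$.
\end{proof}

\begin{lemma}\label{lem:far}
If $0<\theta\leq\pi$, then $f(r,\theta)>0$ for all $r$ close enough to $1$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the geodesic rays from $P$ that meet $L$ (Figure \ref{fig:sector}). This is a sector containing $H_+\cup L$. Its angle is twice the angle of parallelism of $P$ with respect to $L$, which tends to $0$ as $r\to1$. Once the angle of $S$ is less than $\theta$, the rotated sectors $A^{\pm1}(S)$ meet $S$ only in $P$. Hence
\[
A^{\pm1}(H_+)\subset H_-\qquad\text{and, by (\ref{eq:conj}),}\qquad B^{\pm1}(H_-)\subset H_+ .
\]
Start at $P\in H_-$ and apply the factors $B^{\epsilon_1},A^{\epsilon_2},\dots,B^{\epsilon_k}$ of $V$ in turn. Each one moves the point to the other side of $L$. Since $k$ is odd, $V(P)\in H_+$.
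\end{proof}

\begin{theorem}\label{thm:main}
If $K$ is a $(p,q)$ two-bridge knot and $p\equiv 3 \bmod 4$, then $\pi_1(X_K^{(n)})$ is left-orderable for all but finitely many $n$.
\end{theorem}

\begin{proof}
When $\theta=0$ both rotations are the identity, so $f(\frac12,0)=-\frac12$. By continuity, $f(\frac12,\frac{2\pi}{n})<0$ for all sufficiently large $n$. Fix such an $n\geq2$. By Lemma \ref{lem:far} and the intermediate value theorem, $f(r,\frac{2\pi}{n})=0$ for some $r\in(0,1)$. The corresponding rotations $A$ and $B$ have order $n$, and they are distinct because their centers are. They satisfy $WAW^{-1}=B$ by Lemma \ref{lem:mirror}, so Theorem \ref{thm:crit} applies.
\end{proof}

This completes the proof of the main result. The rest of the section makes it effective. The argument above works for every $n\geq 2$ such that $f(r,\frac{2\pi}{n})<0$ for some $r$, and this condition is easy to test near $r=0$. Put $e_0=0$ and $e_j=\epsilon_k+\epsilon_{k-1}+\dots+\epsilon_{k-j+1}$ for $1\le j\le k$, and let
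\[
F(\theta)=1+2\sum_{j=1}^k(-1)^j\cos e_j\theta .
\]
Up to sign, this is the classical expression for the symmetrized Alexander polynomial of $K$ at $e^{i\theta}$ \cite{min}, although we do not use that fact. Other bounds on $n$, in terms of the roots of the Alexander polynomial, appear in \cite{dr}.

\begin{proposition}\label{prop:bound}
Let $p\equiv3\bmod 4$ and $n\geq 2$. If $F(2\pi/n)<0$, then $\pi_1(X_K^{(n)})$ is left-orderable. This inequality holds for every $n>2p$.
\end{proposition}

\begin{proof}
Let $\omega=e^{i\theta}$ and $T_a(z)=(z+a)/(1+az)$. The rotation through $\theta$ about $a=\pm r$ is $z\mapsto T_a(\omega\, T_{-a}(z))$. In the coordinate $\zeta=z/r$, the map $T_{\pm r}$ becomes $(\zeta\pm1)/(1\pm r^2\zeta)$, which tends to $\zeta\pm1$ locally uniformly as $r\to0$. So $A$ and $B$ tend to the Euclidean rotations through $\theta$ about $-1$ and $1$, and the $j$th factor of $V$ from the left tends to
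\[
\zeta\longmapsto \omega^{e_j-e_{j-1}}\zeta+(-1)^{j-1}\bigl(1-\omega^{e_j-e_{j-1}}\bigr).
\]
Composing these maps and evaluating at $\zeta=-1$ gives
\[
\lim_{r\to0}\frac{V(P)}{r}
=-\omega^{e_k}+\sum_{j=1}^k(-1)^{j-1}\bigl(\omega^{e_{j-1}}-\omega^{e_j}\bigr)
=1+2\sum_{j=1}^k(-1)^j\omega^{e_j}.
\]
Thus $f(r,\theta)/r\to F(\theta)$, and the first assertion follows.

Now let $0<\theta<\pi/p$. We have $|e_j-e_{j-1}|=1$ and $|e_j+e_{j-1}|\leq 2j-1<p$, so
\[
\cos e_{j-1}\theta-\cos e_j\theta\leq 2\sin\frac{(2j-1)\theta}{2}\,\sin\frac{\theta}{2}=\cos (j-1)\theta-\cos j\theta .
\]
Summing over the odd $j$ from $1$ to $k$, we obtain
\[
F(\theta)=-1+2\sum_{j\text{ odd}}\bigl(\cos e_{j-1}\theta-\cos e_j\theta\bigr)
\leq 1+2\sum_{j=1}^k(-1)^j\cos j\theta=-\frac{\cos(p\theta/2)}{\cos(\theta/2)}<0. \qedhere
\]
\end{proof}

\begin{example}
For the trefoil, $k=1$ and $V=B$. The equation $f=0$ says that $P$, $Q$ and $B(P)$ form an equilateral triangle with angles $2\pi/n$. The hyperbolic plane contains such a triangle exactly when $n>6=2p$.

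For the knot $5_2$, take $(p,q)=(7,3)$. Then $w=xyx^{-1}y^{-1}xy$ and $V=B^{-1}AB$. So $(e_1,e_2,e_3)=(-1,0,1)$ and $F(\theta)=3-4\cos\theta$. Since $\cos(2\pi/9)>3/4$, the group $\pi_1(X_{5_2}^{(n)})$ is left-orderable for every $n\geq9$. This is the range obtained in \cite{hu}.
\end{example}

\end{document}
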